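\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\qB}{\langle B\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Quadratic GBSDEs by monotone approximation]{Quadratic backward stochastic differential equations driven by $G$-Brownian motion: a short proof by monotone approximation}
\author{Claude}
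\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Lin and Soumana Hima that quadratic backward stochastic differential equations driven by $G$-Brownian motion (GBSDEs) with bounded terminal values are solvable. The solution is the limit of a single decreasing sequence, whose terms solve Lipschitz equations after an exponential change of variable. Convergence in norm follows from an inequality between three terms of the sequence, obtained by applying one comparison estimate twice. No regularity of the data in $(t,\omega)$ is used, so the uniform continuity assumption of the original theorem is removed.
\end{abstract}

\maketitle

\section{Introduction}
Backward stochastic differential equations (BSDEs) with Lipschitz generators were solved by Pardoux and Peng \cite{PP}. Kobylanski \cite{Kob} treated bounded terminal values and generators of quadratic growth in $z$, by an exponential change of variable and monotone approximation. For generators that are locally Lipschitz in $z$, Hu, Imkeller and M\"uller \cite{HIM} proved uniqueness by linearizing along a BMO martingale. This method also gives stability estimates \cite{AIDR}, and BMO techniques led Tevzadze \cite{Tev} and Briand and Elie \cite{BE} to new existence proofs.

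In Peng's theory of $G$-expectation \cite{Peng}, the corresponding equation is
\begin{equation}\label{eq}
Y_t=\xi+\int_t^T h(s,Y_s,Z_s)\,d\qB_s-\int_t^T Z_s\,dB_s-(K_T-K_t),\qquad 0\le t\le T,
\end{equation}
where $K$ is a decreasing $G$-martingale. The Lipschitz case is due to Hu, Ji, Peng and Song \cite{HJPS}. The related second order BSDEs of Soner, Touzi and Zhang \cite{STZ} were extended to quadratic generators by Possama\"i and Zhou \cite{PZ}, but their solutions are not required to lie in the Banach spaces of the $G$-framework. Solutions in these spaces were constructed by Hu, Lin and Soumana Hima \cite{HLS}. Their proof solves a chain of fully nonlinear PDEs with gradient bounds, and then passes to the limit three times with the help of a Girsanov theory for $G$-BMO martingales. It requires $h$ to be uniformly continuous in $(t,\omega)$, uniformly in $(y,z)$, and they leave open how to weaken this condition. The condition is retained in later works such as \cite{HTW,LLZ}. Recently, Kim and Park \cite{KP} treated Markovian data that are Lipschitz in the state variable, by a three-parameter truncation of the generator.

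The purpose of this paper is to prove the theorem of \cite{HLS} by one monotone passage to the limit. We keep $h$ unchanged for $|z|\le n$ and continue it by a steep parabola for $|z|>n$. An exponential change of variable makes the new equation Lipschitz, and its solution $Y^n$ decreases in $n$. So far this is Kobylanski's strategy. The known obstacle, discussed in \cite{HTW}, is that under a $G$-expectation a bounded decreasing sequence need not converge in norm. We overcome it with the inequality
\begin{equation}\label{idea}
(Y^n_t-Y^m_t)^\gamma\le C\,(Y^l_t-Y^n_t)+\text{remainder},\qquad l\le n\le m,
\end{equation}
whose remainder tends to zero as $n\to\infty$ for fixed $l$. If $d$ is the limiting diameter of the tails of $(Y^n)$, then \eqref{idea} gives $d+d^\gamma/C\le d$, so $d=0$.

Inequality \eqref{idea} and its use are the new part of the proof. The BMO bound and the linearization come from \cite{HIM,AIDR,PZ,HLS}. We carry them out under single probabilities for which $K$ is constant, so the classical Girsanov theorem suffices. Such probabilities were used by Hu and Ji \cite{HJ} in stochastic control, and they realize the minimum condition of \cite{STZ}. The only existence result that we need is the case of \cite{HJPS} in which the generator is bounded and Lipschitz. The appendix derives this case too from the $G$-martingale decomposition theorem.

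Section 2 fixes the framework and the assumptions. Section 3 contains the comparison estimate. The approximating equations are solved in Section 4. In Section 5 we prove \eqref{idea} and the main result, Theorem \ref{main}.

\section{Preliminaries}
\subsection{Facts from the $G$-framework}
Let $B$ be the canonical process on $\Omega=\mathcal C_0([0,T];\mathbb R)$, with raw filtration $(\mathcal F_t)$. Let $\E$ and $\E_t$ be the $G$-expectation and the conditional $G$-expectation for $G(a)=\frac12(\overline\sigma^2a^+-\underline\sigma^2a^-)$, where $0<\underline\sigma\le\overline\sigma$. As in \cite{HJPS,HLS}, the spaces $L^p_G(\Omega_t)$, $\cH^p_G$ and $\cS^p_G$ are the completions of the bounded Lipschitz cylinder variables, step processes and continuous processes under the norms
\[
\E[|X|^p]^{1/p},\qquad \E\Big[\Big(\int_0^TZ_t^2\,dt\Big)^{p/2}\Big]^{1/p},\qquad \E\Big[\sup_{t\le T}|Y_t|^p\Big]^{1/p}.
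\]
We use without comment the elementary properties of these spaces: they are stable under Lipschitz substitutions, products obey H\"older's inequality, and a bounded element of one of them belongs to the corresponding space for every $p$. We also use the following standard facts.

\begin{itemize}
\item[(G1)] There is a weakly compact set $\cP$ of probabilities such that $\E[X]=\max_{\PP\in\cP}E^\PP[X]$ for all $X\in L^1_G(\Omega_T)$. Bounded continuous $\mathcal F_t$-measurable functions belong to $L^1_G(\Omega_t)$. See \cite{DHP}.
\item[(G2)] Under each $\PP\in\cP$, the process $B$ is a martingale with $\underline\sigma^2dt\le d\qB_t\le\overline\sigma^2dt$, and the $G$-integrals agree with the classical ones. Moreover, $E^\PP_t[X]:=E^\PP[X|\mathcal F_t]\le\E_t[X]$, $\PP$-a.s., for $X\in L^1_G(\Omega_T)$. See \cite{DHP,Peng}.
\item[(G3)] For $X\in L^2_G(\Omega_T)$, the process $\E_t[X]$ has a continuous version, and $\E[\sup_t\E_t[|X|]]\le C\|X\|_{L^2_G}$. See \cite[Theorem 3.3 and Corollary 5.2]{Song}; the form stated here follows by homogeneity.
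\end{itemize}
A property holds quasi-surely (q.s.) if it holds $\PP$-a.s.\ for every $\PP\in\cP$. Stochastic calculus under a fixed $\PP$ is done in the usual augmentation of $(\mathcal F_t)$. Constants $C$ may change from line to line and may depend on $T,\underline\sigma,\overline\sigma$, but never on $t$ or $\PP$.

\subsection{The formulation of quadratic GBSDEs}
\begin{assumption}\label{ass}
The generator $h:[0,T]\times\Omega\times\mathbb R^2\to\mathbb R$ is progressively measurable, and the following hold for some $L\ge1$.

\noindent{\rm\bf(H0)} $\xi\in L^1_G(\Omega_T)$ and $|\xi|+|h(t,0,0)|\le L$.

\noindent{\rm\bf(Hm)} $h(\cdot,y,z)\in\cH^2_G$ for each $(y,z)\in\mathbb R^2$.

\noindent{\rm\bf(Hq)} $|h(t,y,z)-h(t,y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'|$.
\end{assumption}

\begin{remark}\label{weaker}
The hypotheses of \cite{HLS} imply Assumption \ref{ass}. They consist of (H0) with $\xi\in L^\infty_G(\Omega_T)\subset L^1_G(\Omega_T)$, of (Hq), and of the uniform continuity condition recalled in the introduction. Under them, $\eta_t(\omega)=h(t,\omega_{\cdot\wedge t},y,z)$ is bounded and continuous on $[0,T]\times\Omega$. Its step approximations in time lie in $\cH^2_G$ by (G1) and converge uniformly on compact sets. Since $\cP$ is tight, they converge in $\cH^2_G$, which gives (Hm). The generator $h=\sin(B_t)z^2$ satisfies Assumption \ref{ass} but is not covered by \cite{HLS}.
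\end{remark}

\begin{definition}
We write $(Y,Z,K)\in\fG^p_G$ if $Y\in\cS^p_G$, $Z\in\cH^p_G$, and $K$ is a decreasing $G$-martingale with $K_0=0$ and $K_T\in L^p_G(\Omega_T)$. A solution is a triple in $\fG^2_G$ that satisfies \eqref{eq}. More generally, a triple in $\fG^2_G$ has the progressively measurable process $F$ as its driver if
\[
dY=-F\,d\qB+Z\,dB+dK.
\]
Such a triple is called $\Lambda$-bounded if $|Y|\le\Lambda$ and $|F|\le\Lambda(1+Z^2)$.
\end{definition}

The following is a special case of the existence theorem in \cite[Section 4]{HJPS}; see also the appendix.

\begin{theorem}\label{lip}
Suppose that Assumption \ref{ass} holds and that $h$ is bounded and uniformly Lipschitz in $(y,z)$. Then \eqref{eq} has a solution that belongs to $\fG^p_G$ for every $p\ge2$.
\end{theorem}

In this case $Y_t=\E_t[\xi+\int_t^Th(s,Y_s,Z_s)\,d\qB_s]$ is bounded.

\section{Changes of measure and estimates for GBSDEs}
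\subsection{Reduction to a single probability}
For a decreasing $G$-martingale $K$, let
\[
\cP_t(K):=\{\PP\in\cP:\ K_T=K_t\ \ \PP\text{-a.s.}\}.
\]
An inequality at time $t$ need only be checked under these probabilities.

\begin{lemma}\label{flat}
If $X\in L^1_G(\Omega_t)$ and $X\le0$ $\PP$-a.s.\ for every $\PP\in\cP_t(K)$, then $X\le 0$ q.s.
\end{lemma}

\begin{proof}
Since $\E_t[K_T-K_t]=0$, (G1) provides $\PP\in\cP$ with
\[
\E[X^+]=\E[X^++K_T-K_t]=E^\PP[X^+]+E^\PP[K_T-K_t].
\]
But $E^\PP[X^+]\le\E[X^+]$ and $K_T-K_t\le0$. Hence $\PP\in\cP_t(K)$ and $\E[X^+]=E^\PP[X^+]=0$.
\end{proof}

Now fix $\PP\in\cP$ and $t\in[0,T]$. For a progressively measurable $b$, let $\|b\|_*$ be the BMO norm of $\int b\,dB$ under $\PP$. Thus $\|b\|_*^2$ is the least constant that bounds $E^\PP_\tau[\int_\tau^Tb^2\,d\qB]$ for all stopping times $\tau$. If it is finite, put
\[
D^b:=\exp\Big(\int_t^Tb\,dB-\frac12\int_t^Tb^2\,d\qB\Big),\qquad E^b_t[X]:=E^\PP_t[D^bX].
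\]
We recall from \cite[Theorems 2.2--2.4 and 3.1]{Kaz} that if $\|b\|_*\le\Lambda$, then $E^\PP_t[D^b]=1$ and
\begin{equation}\label{kaz}
E^\PP_t\Big[\exp\Big(\varepsilon\int_t^Tb^2\,d\qB\Big)+(D^b)^{1+\varepsilon}+(D^b)^{-\varepsilon}\Big]\le C,
\end{equation}
where $\varepsilon>0$ and $C$ depend only on $\Lambda$. In particular, $E^b_t$ is the conditional expectation under the probability $D^b\cdot\PP$.

\begin{lemma}\label{transfer}
There are $\alpha>1$ and $C$, depending only on $\Lambda$, with the following property. If $\|b\|_*,\|b'\|_*,\|\zeta\|_*\le\Lambda$ and $0\le X\le\int_t^T\zeta^2\,d\qB$, then
\[
\big(E^{b'}_t[X]\big)^\alpha\le C\,E^b_t[X].
\]
\end{lemma}

\begin{proof}
Choose $q>1$ with $\frac{q}{1+\varepsilon}+\frac{q-1}{\varepsilon}<1$, and let $\alpha$ be its conjugate exponent. By H\"older's inequality,
\[
E^\PP_t[D^{b'}X]\le E^\PP_t[D^bX]^{1/\alpha}\,E^\PP_t\big[(D^{b'})^q(D^b)^{1-q}X\big]^{1/q}.
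\]
By \eqref{kaz}, all conditional moments of $X$ are bounded. The last factor is therefore bounded, by H\"older's inequality, \eqref{kaz} and the choice of $q$.
\end{proof}

\subsection{A priori bounds and comparison}
In this subsection, constants depend on $\Lambda$.

\begin{lemma}\label{bmo}
If $(Y,Z,K)$ is $\Lambda$-bounded, then $\|Z\|_*\le C$ under every $\PP\in\cP$. Moreover, $\E[(\int_0^TZ^2dt)^p]+\E[|K_T|^p]\le C_p$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Let $\lambda=2\Lambda+2$. Since $K$ decreases, It\^o's formula gives
\[
de^{-\lambda Y}\ge\lambda e^{-\lambda Y}\big((Z^2-\Lambda)\,d\qB-Z\,dB\big).
\]
Integrate over $[\tau,T]$, apply $E^\PP_\tau$ and use $|Y|\le\Lambda$ to get $\|Z\|_*\le C$. The moments of $\int_0^TZ^2dt$ are then bounded by \eqref{kaz}. Those of $K_T=Y_T-Y_0+\int_0^TF\,d\qB-\int_0^TZ\,dB$ are bounded by the Burkholder--Davis--Gundy inequality.
\end{proof}

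\begin{proposition}\label{comp}
Let $(Y^i,Z^i,K^i)$, $i=1,2$, be $\Lambda$-bounded triples with drivers $F^i$, and put $\hat Y=Y^1-Y^2$, $\hat Z=Z^1-Z^2$. Suppose that $\hat Y_T\le0$ and
\begin{equation}\label{hyp}
F^1-F^2\le\Lambda|\hat Y|+\Lambda(1+|Z^1|+|Z^2|)|\hat Z|+r-r',
\end{equation}
where $r,r'\ge0$ are progressively measurable with integrable paths.
\begin{itemize}
\item[(a)] For every $t$ and $\PP\in\cP_t(K^1)$ there is $b$ with $\|b\|_*\le C$ such that
\[
\hat Y_t+\frac1C\,E^b_t\Big[\int_t^Tr'\,d\qB\Big]\le C\,E^b_t\Big[\int_t^Tr\,d\qB\Big],\qquad\PP\text{-a.s.}
\]
\item[(b)] If $r=0$, then $Y^1\le Y^2$ q.s.
\end{itemize}
\end{proposition}

\begin{proof}
Put $b=\Lambda(1+|Z^1|+|Z^2|)\sgn\hat Z$ and $\Gamma_s=\exp(\Lambda\int_t^s\sgn\hat Y\,d\qB)$. Then $\|b\|_*\le C$ by Lemma \ref{bmo}, and $1/C\le\Gamma\le C$. Under $\PP$, the process $K^1$ is constant on $[t,T]$ and $K^2$ decreases. So It\^o's formula and \eqref{hyp} give, on $[t,T]$,
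\[
d(\Gamma\hat Y)\ge\Gamma(r'-r)\,d\qB+\Gamma\hat Z\,(dB-b\,d\qB).
\]
By Girsanov's theorem, the last term defines a local martingale under $D^b\cdot\PP$. Stop it along a localizing sequence and apply $E^b_t$. Since $\Gamma\hat Y$ is bounded and $\hat Y_T\le0$, dominated and monotone convergence yield (a). Part (b) follows from (a) and Lemma \ref{flat}.
\end{proof}

\section{The existence of solutions to approximating GBSDEs}
From now on Assumption \ref{ass} is in force. For integers $n\ge1$, let $\pi_nz=(z\wedge n)\vee(-n)$ and
\[
\chi_n(z):=z^2-(\pi_nz)^2=(z^2-n^2)^+,\qquad h_n(t,y,z):=h(t,y,\pi_nz)+2L\chi_n(z).
\]
We also write $\pi_\infty z=z$, so that $h_\infty=h$. Clearly
\begin{align}
|\chi_n(z)-\chi_n(z')|&\le(|z|+|z'|)|z-z'|,\label{chi}\\
|h_n(t,y,z)-h_n(t,y',z')|&\le L|y-y'|+3L(1+|z|+|z'|)|z-z'|.\label{hn}
\end{align}
Let $n\le m\le\infty$. The numbers $\pi_nz$ and $\pi_mz$ either coincide, or have the same sign and modulus at least $1$. Hence (Hq) gives $|h(t,y,\pi_mz)-h(t,y,\pi_nz)|\le2L(\chi_n(z)-\chi_m(z))$, and therefore
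\begin{equation}\label{mono}
0\le h_n-h_m\le4L\chi_n .
\end{equation}
Finally, for each fixed $Z\in\cH^{2p}_G$,
\begin{equation}\label{tail}
R_n(Z):=\int_0^T\chi_n(Z)\,d\qB\longrightarrow0\quad\text{in }L^p_G(\Omega_T).
\end{equation}
Indeed, for a bounded cylinder step process $Z$, the variable $R_n(Z)$ lies in $L^p_G(\Omega_T)$ and vanishes for large $n$. The general case follows by density, because by \eqref{chi} the maps $R_n$ are locally Lipschitz on $\cH^{2p}_G$, uniformly in $n$.

\begin{proposition}\label{approx}
For each $n$, the GBSDE with data $(\xi,h_n)$ has a solution $(Y^n,Z^n,K^n)$ that belongs to every $\fG^p_G$ and is $\Lambda$-bounded, with $\Lambda$ independent of $n$. Moreover, $Y^n\ge Y^{n+1}$.
\end{proposition}

\begin{proof}
We have $h_n=2Lz^2+\ell$, where $\ell(t,y,z)=h(t,y,\pi_nz)-2L(\pi_nz)^2$. We remove the term $2Lz^2$ by the substitution $U=e^{\kappa Y}$, with $\kappa=4L$. Set
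\[
\mu_t:=(1+L)e^{L(\overline\sigma^2T-\qB_t)}-1,
\]
so that $L\le\mu_t\le\mu_0$ and $d\mu=-L(1+\mu)\,d\qB$. Writing $\tilde u$ for the projection of $u$ onto $[e^{-\kappa\mu_0},e^{\kappa\mu_0}]$, define
\[
f(t,u,v):=\kappa\tilde u\;\ell\Big(t,\frac{\log\tilde u}{\kappa},\frac{v}{\kappa\tilde u}\Big).
\]
This function satisfies (Hm). It is bounded and Lipschitz in $(u,v)$, since it is unchanged when $v$ is truncated at $\pm n\kappa e^{\kappa\mu_0}$. Theorem \ref{lip} gives a solution $(U,V,A)$ for the data $(e^{\kappa\xi},f)$, with $U$ bounded.

The triples $(e^{\pm\kappa\mu},0,0)$ have drivers $\pm\kappa L(1+\mu)e^{\pm\kappa\mu}$, while
\[
|f(t,e^{\pm\kappa\mu_t},0)|\le\kappa L(1+\mu_t)e^{\pm\kappa\mu_t}\qquad\text{and}\qquad|\xi|\le\mu_T.
\]
Proposition \ref{comp}(b) thus yields $e^{-\kappa\mu}\le U\le e^{\kappa\mu}$. In particular $\tilde U=U$. By It\^o's formula,
\[
Y^n:=\frac{\log U}{\kappa},\qquad Z^n:=\frac{V}{\kappa U},\qquad K^n:=\int_0^\cdot\frac{dA}{\kappa U}
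\]
satisfy \eqref{eq} with generator $h_n$. For every $p$ we have $Y^n\in\cS^p_G$ and $Z^n\in\cH^p_G$, and the equation then shows that $K^n_t\in L^p_G(\Omega_t)$. For $s\le t$ we have $C(A_t-A_s)\le K^n_t-K^n_s\le0$, so $K^n$ is a decreasing $G$-martingale.

The bound $|Y^n|\le\mu_0$, together with (H0) and \eqref{hn}, gives a constant $\Lambda$ independent of $n$. Monotonicity follows from \eqref{hn}, \eqref{mono} and Proposition \ref{comp}(b).
\end{proof}

\section{Existence of solutions in the general quadratic case}
In this section $F^n:=h_n(\cdot,Y^n,Z^n)$, and constants do not depend on $l,n,m$. By \eqref{mono}, the difference $Y^n-Y^m$ is controlled by $R_n(Z^n)$. We cannot apply \eqref{tail} to this quantity, because $Z^n$ varies with $n$. The next proposition replaces $Z^n$ by a fixed $Z^l$, at the price of the decrement $Y^l-Y^n$.

\begin{proposition}\label{key}
There are $\gamma>1$ and $C$ such that, for all $l\le n\le m<\infty$ and all $t$,
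\begin{equation}\label{three}
(Y^n_t-Y^m_t)^\gamma\le C\big(Y^l_t-Y^n_t+\E_t[R_n(Z^l)]\big),\qquad\text{q.s.}
\end{equation}
\end{proposition}

\begin{proof}
Both sides belong to $L^1_G(\Omega_t)$. By Lemma \ref{flat}, we may work under a fixed $\PP\in\cP_t(K^n)$. Put $X^j=\int_t^T\chi_n(Z^j)\,d\qB$ for $j=l,n$. We apply Proposition \ref{comp}(a) twice, both times with $(Y^n,Z^n,K^n)$ as the first triple.

First, \eqref{hn} and \eqref{mono} give
\[
F^n-F^m\le L|Y^n-Y^m|+3L(1+|Z^n|+|Z^m|)|Z^n-Z^m|+4L\chi_n(Z^n).
\]
Hence, for some $b'$ with $\|b'\|_*\le C$,
\begin{equation}\label{first}
Y^n_t-Y^m_t\le C\,E^{b'}_t[X^n].
\end{equation}
Second, $h_n\le h_l$ gives $F^n-F^l\le h_n(\cdot,Y^n,Z^n)-h_n(\cdot,Y^l,Z^l)$. Bound this by \eqref{hn}, and add the inequality $0\le(|Z^n|+|Z^l|)|Z^n-Z^l|+\chi_n(Z^l)-\chi_n(Z^n)$ from \eqref{chi}. We obtain
\[
F^n-F^l\le L|Y^n-Y^l|+4L(1+|Z^n|+|Z^l|)|Z^n-Z^l|+\chi_n(Z^l)-\chi_n(Z^n).
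\]
Hence, for some $b$ with $\|b\|_*\le C$,
\begin{equation}\label{second}
E^b_t[X^n]\le C\big(Y^l_t-Y^n_t+E^b_t[X^l]\big).
\end{equation}
Since $\chi_n(z)\le z^2$, Lemmas \ref{bmo} and \ref{transfer} give
\[
(E^{b'}_t[X^n])^\alpha\le C\,E^b_t[X^n]\qquad\text{and}\qquad(E^b_t[X^l])^\alpha\le C\,E^\PP_t[X^l].
\]
Combining these with \eqref{first} and \eqref{second}, we get
\[
(Y^n_t-Y^m_t)^{\alpha^2}\le C\big((Y^l_t-Y^n_t)^\alpha+E^\PP_t[X^l]\big).
\]
Finally, $0\le Y^l_t-Y^n_t\le2\Lambda$, and $E^\PP_t[X^l]\le\E_t[R_n(Z^l)]$ by (G2). This proves \eqref{three} with $\gamma=\alpha^2$.
\end{proof}

By Remark \ref{weaker}, the following result contains the main theorem of \cite{HLS}.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the GBSDE \eqref{eq} has a solution $(Y,Z,K)$ with $Y$ bounded, and this solution belongs to $\fG^p_G$ for every $p\ge2$. It is the only solution with $Y$ bounded.
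\end{theorem}

\begin{proof}
\textbf{Step 1: $(Y^n)$ is a Cauchy sequence.}
Let $d_n:=\sup_{m\ge n}\|Y^n-Y^m\|_{\cS^1_G}$. Since $(Y^n)$ is bounded and decreasing, $d_n$ decreases to a finite limit $d\ge0$. With the constants of \eqref{three}, let $\Phi(x):=x+x^\gamma/C$, which is increasing and convex on $[0,\infty)$. Divide \eqref{three} by $C$ and add $Y^n_t-Y^m_t$ to both sides:
\[
\Phi(Y^n_t-Y^m_t)\le Y^l_t-Y^m_t+\E_t[R_n(Z^l)].
\]
Take the supremum over $t$, then the $G$-expectation, then the supremum over $m\ge n$. By Jensen's inequality and (G3),
\[
\Phi(d_n)\le d_l+C\|R_n(Z^l)\|_{L^2_G}.
\]
Let $n\to\infty$, using \eqref{tail}, and then let $l\to\infty$. This gives $\Phi(d)\le d$, so $d=0$. Being uniformly bounded, $(Y^n)$ converges in every $\cS^p_G$ to a bounded process $Y$.

\medskip\noindent
\textbf{Step 2: passage to the limit.}
Apply It\^o's formula to $(Y^n-Y^m)^2$ under each $\PP\in\cP$. With Lemma \ref{bmo}, it gives
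\begin{align*}
\underline\sigma^2\|Z^n-Z^m\|^2_{\cH^2_G}
&\le2\,\E\Big[\sup_t|Y^n_t-Y^m_t|\Big(\int_0^T|F^n-F^m|\,d\qB+|K^n_T|+|K^m_T|\Big)\Big]\\
&\le C\|Y^n-Y^m\|_{\cS^2_G}.
\end{align*}
By the same lemma, $(Z^n)$ is bounded in every $\cH^p_G$. By interpolation, it converges in every $\cH^p_G$ to a process $Z$. Next, \eqref{hn} and \eqref{mono} give
\begin{equation}\label{drivers}
|F^n-h(\cdot,Y,Z)|\le L|Y^n-Y|+3L(1+|Z^n|+|Z|)|Z^n-Z|+4L\chi_n(Z).
\end{equation}
By H\"older's inequality and \eqref{tail}, the $d\qB$-integral of the right side tends to $0$ in every $L^p_G(\Omega_T)$. Consequently the process
\[
K_t:=Y_t-Y_0+\int_0^th(s,Y_s,Z_s)\,d\qB_s-\int_0^tZ_s\,dB_s
\]
satisfies $\E[\sup_t|K^n_t-K_t|^p]\to0$ for every $p$. Thus $K$ is decreasing and $K_t\in L^p_G(\Omega_t)$. It is a $G$-martingale because each $\E_s$ is a contraction on $L^1_G(\Omega_T)$. Since $Y_T=\xi$, the triple $(Y,Z,K)$ solves \eqref{eq}.

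\medskip\noindent
\textbf{Step 3: uniqueness.}
Two solutions with bounded first components are $\Lambda$-bounded for some $\Lambda$. By (Hq) and Proposition \ref{comp}(b), their first components agree. The remaining components agree by uniqueness of the semimartingale decomposition under each $\PP\in\cP$.
\end{proof}

\begin{remark}
The theorem remains true if a term $\int_t^Tg(s,Y_s,Z_s)\,ds$ is added to \eqref{eq}, where $g$ satisfies the same assumptions as $h$. With $a=d\qB/dt$, this amounts to replacing $h$ by $h+g/a$, which satisfies (H0) and (Hq) with a larger $L$. Condition (Hm) served only to apply Theorem \ref{lip} and to place the integrals of the drivers in $L^p_G$. Both uses are unaffected, because the Lipschitz theorem of \cite{HJPS} allows a $ds$ term as well as a $d\qB$ term.
\end{remark}

\begin{remark}
Boundedness of $Y$ cannot be dropped from the uniqueness statement. Take $\xi=0$ and $h=z^2/2$, so that $(0,0,0)$ is a solution. For $t<T$, let $N_t$ be the stochastic exponential of $\int_0^t(T-s)^{-1/2}dB_s$, and put
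\[
Y_t=\log(1+N_t),\qquad Z_t=(T-t)^{-1/2}N_t/(1+N_t).
\]
Then $dY=-\frac12Z^2d\qB+Z\,dB$. We have $Y_t^2+(T-t)Z_t^2\le CN_t^{1/2}$ and
\[
\E\Big[\sup_{t\le s<T}N_s^{1/2}\Big]\le2\,\E[N_t^{1/2}]\le2(1-t/T)^{\underline\sigma^2/8}.
\]
So $Y$ extends by $Y_T=0$ to an element of $\cS^2_G$, and $Z\in\cH^2_G$. Thus $(Y,Z,0)$ is a second solution.
\end{remark}

\appendix
\section{The bounded Lipschitz case}
Theorem \ref{lip} is known, so this appendix is not needed above. It shows that the PDE construction in \cite{HJPS} can also be avoided, given the $G$-martingale decomposition \cite[Theorem 4.5]{Song}. The latter says that, for bounded $X\in L^1_G(\Omega_T)$,
\[
\E_t[X]=\E[X]+\int_0^tZ\,dB+K_t,
\]
where $Z\in\cH^p_G$ and $K$ is a decreasing $G$-martingale with $K_0=0$ and $K_T\in L^p_G(\Omega_T)$, for every $p$. The process $\E_t[X]$ belongs to every $\cS^p_G$, by (G3) and approximation of $X$ by cylinder variables.

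\begin{proof}[Proof of Theorem \ref{lip}]
Divide $[0,T]$ into $n$ intervals of length $\delta=T/n$, and define $Y^n$ backwards from $Y^n_T=\xi$. On an interval $[s,s']$ of the partition, decompose $\bar Y_t:=\E_t[Y^n_{s'}]$ as $d\bar Y=\bar Z\,dB+d\bar K$, and set
\[
F^n_t:=h(t,\bar Y_t,\bar Z_t),\qquad Y^n_t:=\E_t\Big[Y^n_{s'}+\int_t^{s'}F^n\,d\qB\Big].
\]
Then $Y^n_t+\int_0^tF^nd\qB=\E_t[\xi+\int_0^TF^nd\qB]$ on $[0,T]$. Decomposing this $G$-martingale gives a triple $(Y^n,Z^n,K^n)$ with driver $F^n$. Since $h$ is bounded, the triple is $\Lambda$-bounded uniformly in $n$.

On $[s,s']$ we have $|Y^n-\bar Y|\le C\delta$, and the difference vanishes at $s'$. It\^o's formula for $(Y^n-\bar Y)^2$ gives, for $\PP\in\cP$,
\[
E^\PP\int_s^{s'}(Z^n-\bar Z)^2d\qB\le C\delta\big(\delta+E^\PP[K^n_s-K^n_{s'}]+E^\PP[\bar K_s-\bar K_{s'}]\big).
\]
Taking expectations in the equation for $Y^n-\bar Y$ shows that the two expectations on the right differ by at most $C\delta$. Sum over the intervals and use $E^\PP[|K^n_T|]\le C$. It follows that the bounded process $\rho^n:=|F^n-h(\cdot,Y^n,Z^n)|$ satisfies $\|\rho^n\|^2_{\cH^2_G}\le C/n$.

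Apply Proposition \ref{comp}(a) with $r=\rho^n+\rho^m$ and $r'=0$, followed by Lemmas \ref{transfer} and \ref{flat}, and then exchange $n$ and $m$. This gives
\[
|Y^n_t-Y^m_t|^\alpha\le C\,\E_t\Big[\int_0^T(\rho^n+\rho^m)\,d\qB\Big].
\]
By (G3), $(Y^n)$ is a Cauchy sequence in $\cS^1_G$, hence in every $\cS^p_G$. Step 2 of the proof of Theorem \ref{main} now applies, with $\rho^n$ in place of $4L\chi_n(Z)$ in \eqref{drivers}.
\end{proof}

\end{document}
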